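\documentclass[prl,twocolumn,amsmath,amssymb,amsfonts]{revtex4}
\usepackage{times}

\begin{document}

\title{Exact threshold, critical law and ordering time for spike synchronization of a chaotic array}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations indicate that a chain of chaotically spiking units loses its synchronization defects at a critical coupling independent of its length. We prove that this transition occurs in an event-driven model of homoclinic chaos. On any network, defects cease to be created exactly when the refractory time plus the response time falls to the shortest natural interspike interval. We derive the law by which their rate vanishes, which can be a jump, a power or an essential singularity. From the critical point upward, a chain of $M$ units orders in a time of order $\ln M$, with no critical slowing down, whereas a square lattice retains frozen defects. Local coupling alone does not make the threshold independent of size: if the pulses add to the state instead of resetting it, the threshold is exactly $M-1$ times larger.
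\end{abstract}

\maketitle

Cortical neurons that respond to the same object tend to fire together, and this coincidence is a candidate mechanism for feature binding~\cite{singer}. For it to be useful, many irregularly firing cells must reach synchrony quickly and then keep it. Homoclinic chaos (HC) offers a simple setting for this problem. An HC unit emits nearly identical spikes at erratic times, and between two spikes it passes close to a saddle, where a weak pulse can release it~\cite{shilnikov,leyva}.

In a chain of HC units, synchronized clusters are separated by defects~\cite{leyva}. Ciszak, Montina and Arecchi found numerically that the defects vanish abruptly at a critical coupling $\epsilon_c$, and that above it $100$ units order within a few tens of interspike intervals (ISI)~\cite{cma}. They saw no dependence of $\epsilon_c$ on the size and ascribed this to the locality of the coupling. They later proposed, as the condition for a sharp transition, a response time shorter than the refractory time~\cite{cma2}. Finite runs, however, cannot distinguish absent defects from very rare ones. Analytical work on pulse coupling has concentrated on periodic units, either identical~\cite{ms,short,nf} or with periods that are random but fixed in time, for which \"Ostborn found a finite entrainment threshold in long chains~\cite{ostborn}. In HC the interval changes at every spike, so that any site can become a source of defects at any time.

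In this Letter we treat an event-driven model of an HC array and prove four results: i) there is an explicit critical coupling, the same for every network; ii) the defect rate obeys explicit critical laws; iii) size independence is lost when the pulses are additive; iv) for $\epsilon\ge\epsilon_c$ the ordering time of a chain is logarithmic in its length, whereas a large square lattice does not order completely. The model idealizes the passage near the saddle. We do not derive it from the laser equations integrated in Ref.~\cite{cma}, and we make no claim about their numerical threshold.

We place $M\ge2$ units on the sites of a connected graph. The {\it age} of a unit is the time since its last spike. At each spike the unit draws a natural interval $T$. The draws are independent, with a common law which has finite mean $\langle T\rangle$, unbounded support and lower edge $T_0$. We write
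\begin{equation}
F(u)=\Pr(T<T_0+u).
\end{equation}
Any discrete law of this kind is produced by deterministic chaos. One iterates, once per spike, a map of $[0,1]$ with countably many full linear branches, starts from a uniformly distributed point, and lets the branch fix $T$. The branch plays the role of the number of turns around a saddle focus.

Every spike kicks the adjacent units. A kick is refused if the receiver has age $a<R$, the refractory time, and is accepted otherwise. The unit fires at age
\begin{equation}
I=\min\{T,\;a+L(a)\},\qquad L(a)=w-g(a-R),
\label{model}
\end{equation}
where $a$ is its age at the first accepted kick ($I=T$ if there is none). The spike is {\it natural} if $I=T$, and {\it triggered} by that kick otherwise. The latency $L$ is a recovery curve of the type used for cardiac conduction~\cite{shrier}. We assume that $g(0)=0$, that $g(x)$ and $x-g(x)$ are nondecreasing, and that $L\ge\ell>0$ for the couplings considered. The coupling $\epsilon$ enters through the response time $w$, which decreases continuously with it.

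For example, let the unstable coordinate start from a chaotic value $z=\zeta\le\zeta_m<1$ at age $R$, grow as $\dot z=\lambda z$, and produce a spike at $z=1$. Here $\zeta_m$ is the upper edge of the law of $\zeta$. If a kick resets $z$ to $\max\{z,\epsilon e^{\lambda g(a-R)}\}$, we obtain Eq.~(\ref{model}) with
\begin{equation}
T=R-\lambda^{-1}\ln\zeta,\qquad w=-\lambda^{-1}\ln\epsilon .
\label{saddle}
\end{equation}

We work in the regime $R<T_0<2R$, $2w<T_0$, and put
\begin{equation}
P=R+w,\qquad \Delta=P-T_0 .
\end{equation}
A triggered ISI is at least $P$. Hence every ISI exceeds both $R$ and $2w$. Also $w<R$, $P<2R$, and each unit fires at a rate of at least $1/\langle T\rangle$. The coupling is switched on at $t=0$ with no kick pending, and spikes are counted from then on.

Two facts will be used repeatedly. First, at any stopping time, the draws not yet made and those made less than $T_0$ earlier are independent of the spike history; we call them {\it fresh}. Second, an influence needs a time $\ell$ to cross a bond, so the spikes of a unit up to time $t$ depend only on sites within distance $t/\ell$. The letters $c,C$ denote positive constants whose values may change from line to line.

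On a bond $(i,j)$, a spike of $i$ and a spike of $j$ form a {\it pair} if they are at most $w$ apart. Since all ISI exceed $2w$, pairs are disjoint and no spike of the bond falls inside one. An accepted kick always produces a pair. A {\it defect} is a maximal run of unpaired spikes on a bond, and it is {\it born} if it follows a pair. Our order parameter $\rho$ is the expected number of births per bond and per unit time as $t\to\infty$. All bounds on $\rho$ hold for both the upper and the lower limit, and for any initial ages.

The first result is that, on every graph,
\begin{equation}
\rho=0\ \ \text{for }\Delta\le0,\qquad
0<c(\Delta)\le\rho\le\frac{2F(\Delta)}{T_0}\ \ \text{for }\Delta>0,
\label{threshold}
\end{equation}
where $c(\Delta)$ does not depend on the graph. For $\Delta\le0$ no defect is ever born, and the spike counts of adjacent units never differ by more than two. The critical coupling is therefore given by
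\begin{equation}
R+w(\epsilon_c)=T_0 ,
\label{crit}
\end{equation}
which for the saddle (\ref{saddle}) reads $\epsilon_c=\zeta_m$. The inequality $w<R$ holds on both sides of this point, so in the present model it does not locate the transition.

To prove this, call {\it margin} of a kick the age of the receiver minus $R$. Take a pair at times $s_i,s_j$, and suppose that the next spike on the bond is fired by $i$, after an interval $I$. Its margin at $j$ is
\begin{equation}
x=y+I-P,\qquad y=w-(s_j-s_i)\ge0 .
\label{margin}
\end{equation}
A birth requires $x<0$, hence $I<P$, hence a natural spike with $T<P$. This is impossible for $\Delta\le0$, and then a bond that has paired once stays paired, much as periodic units capture each other~\cite{ms,short}. For $\Delta>0$, each end of the bond makes at most $t/T_0+1$ draws up to time $t$, and each is below $P$ with probability $F(\Delta)$. This gives the upper bound. We also note a converse: if $x<0$ and the current draw of $j$ is at least $P$, then $j$ waits at least $w-x>w$, and a defect is born.

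If one end of a bond fires twice in a row, the second kick is accepted. The spikes in a defect therefore alternate between the two ends. A time window without births contains an alternating run, possibly empty, followed by pairs, so the two spike counts in it differ by at most two.

Now let $\Delta>0$, fix $T_1\in(T_0,P)$, and divide the intervals of $i$ into consecutive groups of $K$. At the start of a group, the next $K$ draws of $i$ are at most $T_1$ and the next $K$ draws of $j$ are at least $P$ with probability
\[
p_K=[\Pr(T\le T_1)\Pr(T\ge P)]^K .
\]
In that case the group lasts at most $KT_1$, and $j$ fires at most $KT_1/P+1$ times during it. Choose $K$ with $K(1-T_1/P)\ge4$. Then $i$ gains at least three spikes, which forces a birth. Thus $\rho\ge p_K/(K\langle T\rangle)$, and Eq.~(\ref{threshold}) is proved. Larger $K$ give arbitrarily large gains, so true phase slips occur and the threshold is not an artifact of our tolerance $w$. The argument also allows external kicks that obey Eq.~(\ref{model}). Any order that such a stimulus induces below $\epsilon_c$ is therefore temporary.

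We next ask how $\rho$ vanishes. For constant latency, $g=0$, the upper bound in Eq.~(\ref{threshold}) has the right order:
\begin{equation}
\frac{c}{\bar d}\,F(\Delta)\le\rho\le\frac{2}{T_0}\,F(\Delta).
\label{flat}
\end{equation}
Here $\bar d$ is the mean degree, and $c$ depends neither on $\Delta$ nor on the graph. The law thus survives the limit $M\to\infty$ in every dimension. If the shortest interval $T_0$ has positive probability, $\rho$ jumps at $\epsilon_c$. If $F(u)$ is of order $u^\alpha$, the transition is continuous, with exponent $\alpha$.

For the lower bound we need a supply of triggered spikes. If a unit fires in every window of length $D$, each of its neighbors fires in every window of length $D+P$. Fix $T_1>T_0$ and $B=2T_1+13R$, and start a trial at a spike of a neighbor $h$ of $j$. With probability at least $c$, all draws of $h$ during the next time $B$ are at most $T_1$, and all those of $j$ exceed $B$. Then $j$ fires at least twice in that time, and its second spike is triggered. Disjoint trials can be started at a rate of at least $c$, so every unit has triggered spikes at a rate of at least $c$.

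For $g=0$, a triggered spike completes a pair with $y=0$, and both draws are fresh. With probability $F(\Delta)\Pr(T\ge2R)$, the leader has drawn less than $P$ and the follower at least $2R>P$. By the converse noted above, a defect is then born. Distinct pairs give distinct births, and Eq.~(\ref{flat}) follows.

Gradual recovery changes the singularity. Let $g(x)=\mu x+o(x)$ with $0<\mu<1$, and let $cu^\alpha\le F(u)\le Cu^\alpha$ for small $u$, with $\alpha>0$. Then for every chain with $M\ge5$, as $\Delta\downarrow0$,
\begin{equation}
\ln\rho=-\frac{\alpha}{2|\ln\mu|}\,(\ln\Delta)^2\,[1+o(1)] .
\label{essential}
\end{equation}
We prove the lower bound uniformly in $M$, and the upper bound at fixed $M$. A birth now needs a long run of nearly minimal intervals. This mechanism is akin to eyelet intermittency in a forced oscillator~\cite{eyelet}, and a squared logarithm also governs the tails of one-dimensional maps with bounded noise~\cite{tey}. In the array one must also control the other neighbors and the earlier defects. Both bounds use the following sum, valid for fixed $A>0$, $0<\nu<1$ and $n=\ln\Delta/\ln\nu+O(1)$:
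\begin{equation}
\sum_{m=0}^{n-1}\ln F(A\nu^m)=-\frac{\alpha(\ln\Delta)^2}{2|\ln\nu|}+O(n).
\label{sum}
\end{equation}

For the lower bound, take $3\le k\le M-2$ and repeat the trial with $h=k-2$, now requiring long draws at $k-1$, $k$ and $k+1$. All three have fired by the time $D=T_1+3P$, and their later spikes in the trial are triggered. Unit $k$ fires again in $(D+w,B]$. That spike is triggered by a triggered spike of $j=k\pm1$. The latter is not triggered by $k$, because ISI exceed $2w$. Hence relays $i\to j\to k$ across three consecutive sites occur at a rate of at least $c$.

Just after a relay the three draws are fresh. Suppose that the next draws of $j$ and $k$ exceed $4R$, and that those of $i$ are $T_0+u_m$ with $\sum u_m\le\ell$. The bond $(j,k)$ then stays paired. Counted from the start of the relay, the $m$th further spike of $i$ occurs by the time $mT_0+\ell$, while those of $j$ and $k$ cannot occur before $mP+\ell$. So $j$ is triggered by $i$ in each cycle until a margin is negative, and then a defect is born. Until then, Eq.~(\ref{margin}) gives
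\[
x_m\le y_{m-1}+u_m-\Delta,\qquad y_m=g(x_m).
\]
Fix $\nu\in(\mu,1)$, and small $\kappa,\delta$ such that $g((1+\kappa)y)\le\nu y$ for $y\le\delta$. Since $g$ is continuous and $g(x)<x$ for $x>0$, a fixed number of small $u$'s brings $y$ below $\delta$. Further values $u<\kappa\delta\nu^m$, $0\le m<n$, bring it below $\delta\nu^n\le\Delta/2$. One more value $u<\Delta/2$ makes the margin negative. These $u$'s can be chosen with sum below $\ell$. The conditions on $j$ and $k$ cost a factor $e^{-O(n)}$, and a given birth is credited to $O(n)$ relays at most. Equation~(\ref{sum}) and $\nu\downarrow\mu$ give the lower bound in Eq.~(\ref{essential}).

For the upper bound we trace a birth backward. Call a spike {\it leading} on a bond if it opens a newborn defect or is strictly the earlier member of a pair. Call it a {\it restart} if it is leading but not directly preceded by a pair. On each bond, restarts outnumber births by at most one. Fix $0<\nu<\mu<\nu'<1$, and $\delta$ such that $\nu x\le g(x)\le\nu'x$ on $[0,\delta]$. Consider a spike of $i$ which is leading on $(i,j)$ and is not a restart. Put $X=\max(x,0)+\Delta$, and suppose that $X<\delta'=\min\{\nu\delta,(1-\nu')\delta,\ell\}$. There are two cases.

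If the spike is natural, with $T=T_0+u$, Eq.~(\ref{margin}) gives $y+u\le X$. Thus $u\le X$, and since $y<w$, the previous spike of $i$ is leading on the same bond. Its margin $x'$ is negative or satisfies $g(x')\le y$. We move to that spike, for which $X'\le X/\nu+\Delta$.

If the spike is triggered, the trigger comes from the other neighbor $h$, since a spike triggered by $j$ would be the later member of a pair. The triggering spike is leading on $(h,i)$, and its margin satisfies $x'-g(x')=I-P\le x$. We move to that spike, for which $X'\le X/(1-\nu')$.

Moves of the second kind all go in the same direction, so there are fewer than $M$ of them. A birth has $X=\Delta$. After $m$ natural moves, therefore, $X\le A\Delta\nu^{-m}$, with $A=(1-\nu')^{-M}/(1-\nu)$. Let $n$ be the largest integer with $A\Delta\nu^{-n}<\delta'$. Within a time $Cn$, the trace either completes $n$ natural moves or reaches a restart.

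In the first event, $n$ distinct draws satisfy $u_m\le A\Delta\nu^{-m}$, $0\le m<n$. For births in a given unit time interval, these are among the first $O(n)$ draws made by each unit after a fixed earlier time. The rate $\rho_1$ of such births is thus at most
\[
(Cn)^n\prod_{m<n}F(2A\Delta\nu^{-m}).
\]
In the second event, the birth is a natural spike with $T<P$ that follows a restart by a time between $T_0$ and $Cn$. A restart is recognized within a time $w<T_0$, and a draw pending at that moment satisfies $\Pr(T<P\,|\,T>a)\le F(\Delta)$. Each restart therefore accounts for at most $CnF(\Delta)$ births on average. The upper limit $\rho$ satisfies $\rho\le\rho_1+CnF(\Delta)\rho$, so $\rho\le2\rho_1$ for small $\Delta$. Equation~(\ref{sum}), with $n\ln n=o(n^2)$ and $\nu\uparrow\mu$, completes the proof of Eq.~(\ref{essential}).

To see whether locality explains the size independence, we compare with a second, equally local coupling. Keep the saddle (\ref{saddle}) and let every accepted kick act as
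\begin{equation}
z\to(z^p+\epsilon^p)^{1/p},\qquad 1\le p<\infty,
\end{equation}
with an immediate spike if $z\ge1$. The case $p=1$ is additive, and $p\to\infty$ is the reset with $g=0$. Assume $2w<R$ and $\epsilon^p<1/2$, and let all units of a chain fire at $t=0$. Then the chain stays paired forever if
\begin{equation}
\epsilon\ge(M-1)^{1/p}\,\zeta_m ,
\label{additive}
\end{equation}
and otherwise a defect is born with probability one.

Passing from $z$ to $z^p$ reduces the proof to $p=1$. Suppose that the spikes $t_i$ of one cycle are paired. Let $t_i'$ be the next ones, and put $r_i=e^{-\lambda(t_i'-t_i-R)}$. As long as no kick of the new cycle has been refused by a unit still to fire, each such kick is answered within $w$. Integrating $\dot z=\lambda z$ then gives
\begin{equation}
r_i\le\zeta_i+\sum_j\epsilon\, e^{\lambda(t_i-t_j)}\,r_j ,
\label{rec}
\end{equation}
where $j$ runs over the neighbors that fire before $i$. Equality holds unless a kick fires $i$ at once. Each coefficient $\epsilon e^{\lambda(t_i-t_j)}$ is at most one. If $i$ fires before $i+1$, only $i-1$ can contribute, and only if it fires before $i$. By induction $r_i\le i\zeta_m$. The kick of $i$ is accepted by $i+1$ precisely when $r_i\le e^{\lambda(t_i-t_{i+1})}$, and the right side is at least $\epsilon$. The same reasoning applies to leftward kicks. Under condition (\ref{additive}) the new cycle is therefore paired.

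If the condition fails, then $K=\lfloor\epsilon/\zeta_m\rfloor+1\le M-1$. Choose $\zeta_*>0$ such that $[\zeta_*,\epsilon/2]$ has positive probability. In one cycle, let $\zeta_1$ lie in this interval and let all other $\zeta_i$ be below a small $\eta$. A single wave then crosses the chain, and its lags tend to $w$ as $\eta\to0$, uniformly over the preceding paired cycle. In the following cycle, let $\zeta_i\ge\zeta_m-\eta$ for $i\le K$ and $\zeta_i\le\eta$ for $i>K$. The first $K-1$ kicks are accepted, since $r_i\le i\zeta_m\le\epsilon$, and they leave $z\le2\epsilon+o(1)<1$. So Eq.~(\ref{rec}) is an equality, and $r_K\to K\zeta_m>\epsilon$, while $e^{\lambda(t_K-t_{K+1})}\to\epsilon$. For small $\eta$, unit $K+1$ refuses the kick and stays silent for longer than $w$, and a defect is born. This pattern of draws has a fixed positive probability in any two successive cycles, so it eventually occurs. This proves the claim. Additive kicks pass the advance of each unit on to the next, whereas a reset erases it. Within this family, only the reset gives a threshold independent of size.

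We now return to Eq.~(\ref{model}) and consider the transient, which is what matters for perception. Let $\Delta\le0$, and start the units of a chain independently in their uncoupled stationary state. Let $U_b(t)$ be the event that bond $b$ carries an unpaired spike later than $t$, and let $t_s$ be the time of the last unpaired spike in the chain. We show that
\begin{equation}
\Pr U_b(t)\le Ce^{-ct},
\label{decay}
\end{equation}
and that, with probability tending to one as $M\to\infty$,
\begin{equation}
c\ln M\le t_s\le C\ln M .
\label{log}
\end{equation}
The constants in the upper bounds depend only on $R$, $\ell$ and the law of $T$. They remain valid at $\epsilon=\epsilon_c$, so there is no critical slowing down.

Since there are no births, on $U_b(t)$ every kick across $b$ has been refused up to the first spike after $t$. The two ends have alternated with gaps shorter than $R$, and the chain has evolved as if cut at $b$. In particular, $U_b(t)$ is decided by the time $t+2R$. The difficulty is that dense wave trains arriving from both sides could maintain this antiphase motion. We exclude this in three steps.

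First we bound the firing rate. On the bond $(k,k+1)$, let the {\it offset} $\omega_k\in\{0,\pm1\}$ be the number of unpaired spikes of $k$ minus that of $k+1$, with $\omega_k=0$ if the bond never pairs. Each pair joins spike number $n$ of $k$ to spike number $n-\omega_k$ of $k+1$. Write $b=(i,j)$, with $j$ on the right. Let $G(t)$ be the maximum of $|\sum\omega_k|$ over segments that start at $j$, have at most $t/\ell$ bonds, and contain no bond on which $U(t)$ occurs.

Trace the last spike of $j$ up to time $t$ back to its causes. From a triggered spike go to its trigger, and from a natural spike go to the previous spike of the same unit. Stop at a natural first spike. If the path has $q$ natural and $m$ triggered steps, the spike count of $j$ and the $q$ distinct draws on the path satisfy
\[
n_j(t)\le q+1+G(t),\qquad \textstyle\sum T+m\ell\le t .
\]
If $q>t/(T_0+\eta)$, then $\sum(T-T_0)+m\ell<\eta q$. We bound the probability of this by counting paths, as is usual in first-passage percolation. There are at most $t/R+1$ starting spike numbers and $\binom{q+m}{m}$ orders of the steps. Each triggered step has at most six choices of direction and offset. With $\varphi=\langle e^{-\theta(T-T_0)}\rangle$, the exponential Markov inequality and a sum over $m$ give the bound
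\[
\Big(\frac tR+1\Big)\sum_{q>t/(T_0+\eta)}
\frac{(e^{\theta\eta}\varphi)^q}{(1-6e^{-\theta\ell})^{q+1}} .
\]
As $\theta\to\infty$, $\varphi\to\Pr(T=T_0)<1$. For $\theta$ large and then $\eta$ small, the bound is at most $Ce^{-ct}$. Put $T_3=T_0+\eta/2$ and $2\gamma=1/T_3-1/(T_0+\eta)$. Outside an event of probability $Ce^{-ct}$, the inequality $G(t)\le\gamma t$ thus implies $n_j(t)\le t/T_3$.

Second, a slow unit is overtaken. Cut the chain at $b$, and condition on a history of the right part with $n_j(t)\le t/T_3$. Fix $T_0<T_1<T_2<T_3$, and $B$ such that $(B-2R)/T_1>B/T_2+1$. Divide $[0,t]$ into blocks of length $B$. In at least $(1-T_2/T_3)t/B-1$ of them, $j$ fires at most $B/T_2$ times. In each such block, whatever the past, all draws of $i$ are at most $T_1$ with probability at least $\Pr(T\le T_1)^{B/R+1}$. This is incompatible with $U_b(t)$. Indeed, $i$ would fire in the first $2R$ of the block, hence at least $(B-2R)/T_1$ times in it, and could not alternate with $j$. Therefore
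\begin{equation}
\Pr[\,U_b(t),\ G(t)\le\gamma t\,]\le Ce^{-ct}.
\label{key}
\end{equation}

Third, we remove the condition on $G$. Let $v(s)$ be the common value of $\Pr U_b(s)$ for bonds far from the ends. If $U(s)$ occurs on $b$ and on another bond at most $\gamma s$ to its right, then $G(s)\le\gamma s$ and Eq.~(\ref{key}) applies. The remaining bonds with $U(s)$ are more than $\gamma s$ apart. Averaging over a long chain gives
\[
v(s)\le1/(\gamma s)+Ce^{-cs}.
\]
Fix $s$ such that this bound is at most $\gamma\ell/4$. Let $\chi_k$ be the indicator of $U(s)$ on $(k,k+1)$, and put $\omega_k'=(1-\chi_k)\omega_k$. Then
\[
\textstyle|\sum\omega_k|\le|\sum\omega_k'|+\sum\chi_k .
\]
Both $\omega_k'$ and $\chi_k$ depend only on sites within distance $(s+2R)/\ell$ of the bond. Reflection about the bond shows that $\langle\omega_k'\rangle=0$, except for boundedly many bonds near the ends. On a segment of at most $t/\ell$ bonds, the two sums thus have means $O(1)$ and at most $\gamma t/4+O(1)$. Splitting $k$ into residue classes writes each as a fixed number of sums of independent bounded terms. By Hoeffding's inequality~\cite{hoeffding}, each deviates from its mean by more than $\gamma t/4$ with probability at most $Ce^{-ct}$. There are $O(t)$ segments, so $\Pr[G(t)>\gamma t]\le Ce^{-ct}$. With Eq.~(\ref{key}) this proves Eq.~(\ref{decay}), and a sum over bonds gives the upper bound in Eq.~(\ref{log}).

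For the lower bound we make the two sides of a bond imitate each other with a delay. Choose $T_1\in(T_0,2R)$ and $\eta>0$ with $3\eta<\min\{R-w,2R-T_1\}$. Put $\sigma=R-2\eta$ and $n=\lceil t/R\rceil+3$. Cut the chain at an interior bond $b$, and keep on each side the same number $O(t)$ of sites, enough to determine the end unit up to time $nT_1+2R$. Require all initial ages on the left to exceed $\sigma$, and no unit on the right to fire in $(0,\sigma]$. This has probability at least $e^{-Ct}$. By stationarity, the left half from time $0$ and the reflected right half from time $\sigma$ are then independent copies of one process.

In this process, record the time of the last spike of the end unit before the start, and of its next $n$ spikes. With probability at least $e^{-Ct}$, all $n$ intervals lie in $[P,T_1]$. Such records are covered by $e^{Ct}$ cubes of side $\eta$, so those in some one cube have probability at least $e^{-Ct}$. If both halves produce records in that cube, all gaps between spikes on $b$ lie in $(w,R)$. No kick would cross $b$, so the cut is immaterial and $U_b(t)$ occurs. The chain contains at least $cM/t$ independent opportunities for this event, each of probability at least $e^{-Ct}$. Taking $t$ to be a small multiple of $\ln M$ completes the proof of Eq.~(\ref{log}).

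Complete ordering depends on the geometry. Take a square piece of the square lattice, with the same initial law, $\Delta\le0$ and $3w<R$. With probability tending to one, at least $cM$ bonds never pair. To see this, suppose that the four bonds of a plaquette all pair. Following partners around it leads back to the same unit within $4w<P$, hence to the same spike. The oriented offsets therefore sum to zero around the plaquette, and around any loop that encloses only such plaquettes.

Now take a large square loop and the annulus of sites within distance $4T_0/\ell$ of it. Require the unit at polar angle $\phi\in[0,2\pi)$ to have its first natural firing time within $\eta$ of $T_0\phi/2\pi$. Require also its current draw and the next four to be within $\eta$ of $T_0$. This has positive probability. If the loop is large and $\eta$ small, then up to time $3T_0$ each kick in the isolated annulus is refused or arrives less than $\ell$ before a natural spike, and so has no effect. The rest of the lattice cannot influence the loop in that time. All bonds of the loop therefore pair, and following partners around it leads from the first spike of a unit to its second. The offsets sum to $\pm1$, so some enclosed bond never pairs. The lattice contains a number of disjoint regions of this size proportional to $M$, and the law of large numbers gives the claim.

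In summary, for resetting pulses the disappearance of defect creation is a true transition, located on every network by the single-unit condition (\ref{crit}). Its character is set by the shortest natural intervals and by the slope of the recovery curve. At and above the transition a chain orders in a time of order $\ln M$, while a planar array keeps the vortices that it forms at the start. For additive pulses the threshold grows linearly with the length, although the coupling is just as local. We have not proved that the upper bound in Eq.~(\ref{essential}) is uniform in $M$, and we have not treated the ordering by a localized stimulus reported in Ref.~\cite{cma}.

\begin{thebibliography}{99}
\bibitem{singer} W. Singer and C. M. Gray, Annu. Rev. Neurosci. {\bf 18}, 555 (1995).
\bibitem{shilnikov} L. P. Shilnikov, Sov. Math. Dokl. {\bf 6}, 163 (1965).
\bibitem{leyva} I. Leyva, E. Allaria, S. Boccaletti, and F. T. Arecchi, arXiv:nlin/0302008; arXiv:nlin/0210042.
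\bibitem{cma} M. Ciszak, A. Montina, and F. T. Arecchi, {\it Spike synchronization of a chaotic array as a phase transition}, arXiv:0709.1108.
\bibitem{cma2} M. Ciszak, A. Montina, and F. T. Arecchi, Phys. Rev. E {\bf 78}, 016202 (2008).
\bibitem{ms} R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. {\bf 50}, 1645 (1990).
\bibitem{short} {\it Synchronization of short-range pulse-coupled oscillators}, arXiv:cond-mat/9807403.
\bibitem{nf} J. Nishimura and E. J. Friedman, arXiv:1105.3514.
\bibitem{ostborn} P. \"Ostborn, Phys. Rev. E {\bf 66}, 016105 (2002).
\bibitem{shrier} A. Shrier, H. Dubarsky, M. Rosengarten, M. R. Guevara, S. Nattel, and L. Glass, Circulation {\bf 76}, 1196 (1987).
\bibitem{eyelet} A. Pikovsky, G. Osipov, M. Rosenblum, M. Zaks, and J. Kurths, Phys. Rev. Lett. {\bf 79}, 47 (1997).
\bibitem{tey} W. H. Tey, G. Olic\'on-M\'endez, J. S. W. Lamb, and K. Aihara, arXiv:2510.15057.
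\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963). A sum of $n$ independent variables with values in $[-1,1]$ deviates from its mean by more than $a$ with probability at most $2e^{-a^2/(2n)}$.
\end{thebibliography}

\end{document}
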